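\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hodge numbers of minimal models by cancellation]
{A cancellation proof that birational smooth minimal models have equal Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hodge numbers of a smooth minimal model over $\C$ depend only on its birational class. Given two such models, we discard a common open subset, replace what remains by affine charts of blow-ups, and repeat. Comparing discrepancies shows that there is always another common open subset to discard. No $p$-adic or motivic integration, jet schemes, or factorization of birational maps is used.
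\end{abstract}

\maketitle

\section{Introduction}

A birational class can contain many smooth minimal models, and one would like to know which invariants they share. By a \textit{smooth minimal model} we mean a smooth projective variety $X$ such that $K_X$ is \textit{nef}, that is, has nonnegative degree on every curve in $X$. Varieties are irreducible, separated and defined over $\C$.

This note gives a new proof of the following known theorem.

\begin{theorem}\label{Main}
If $X$ and $Y$ are birational smooth minimal models over $\C$, then
$$ \dim_\C H^i(X,\Omega_X^j)=\dim_\C H^i(Y,\Omega_Y^j)\quad\text{for all } i,j. $$
\end{theorem}

Nefness serves only to show that $X$ and $Y$ have the same discrepancies. The main step is the next proposition, whose terms are recalled in \S\ref{SecDiscrepancy}.

\begin{proposition}\label{Key}
Let $X$ and $Y$ be smooth projective varieties with $\C(X)=\C(Y)$, and let $t$ be the coordinate on $\A^1$. Suppose that each divisorial valuation $v$ of $\C(X)(t)$ with $v(t)=1$ has the same discrepancy over $X\times\A^1$ as over $Y\times\A^1$. Then the Hodge numbers of $X$ and $Y$ agree.
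\end{proposition}

The idea is as follows. Remove a common open subset from $X$ and $Y$, and cut the two remainders into smooth strata. Replace each stratum $S$, of codimension $c$, by $S\times\A^c$. This is the exceptional divisor in an affine chart of the blow-up of $S\times\{0\}$ in $X\times\A^1$ or $Y\times\A^1$, so it defines a valuation of $\C(X)(t)$. Among the valuations so obtained, one of smallest discrepancy must occur on both sides. Hence two of the new pieces are birational, and we can remove a common open subset again. As this continues, the discrepancies of the remaining pieces tend to infinity, and the difference of the Hodge polynomials is forced to vanish for degree reasons.

Let us recall the earlier proofs. In dimension at most two $X$ and $Y$ are isomorphic, and in dimension three one can use flops \cite{Kollar}. In arbitrary dimension, the equality of Betti numbers was proved with $p$-adic integration by Batyrev \cite{Batyrev} for Calabi--Yau manifolds and by Wang \cite{Wang1} for minimal models. Three methods give the Hodge numbers. The first is the motivic integration of Kontsevich \cite{Kontsevich} and Denef--Loeser \cite{DL}; see also \cite{Veys}, and \cite{dFM,Zhang} for recent extensions. It rests on the change of variables formula, and thus on the fibration structure of the maps that a birational morphism induces on jet schemes. The second, due to Ito \cite{Ito} and Wang \cite{Wang2}, combines $p$-adic integration with the Weil conjectures, the Chebotarev density theorem and $p$-adic Hodge theory. The third checks a formula for a single blow-up and then invokes the weak factorization theorem \cite{AKMW}; see \cite[\S3.3]{Wang3}.

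Our proof replaces these tools by the formula for one chart of a blow-up and the fact that a map with nonvanishing Jacobian is \'etale. Beyond basic algebraic geometry, we quote two results. One is that the sum of a nef and an ample divisor is ample. The other is the existence of the Hodge--Deligne polynomial, which the motivic proof also needs. We do not use resolution of singularities, except insofar as it underlies Deligne's theory.

The note is arranged as follows. In \S\ref{SecDiscrepancy} we define discrepancies and compare them for minimal models. In \S\ref{SecDilatation} we do the blow-up computation. In \S\ref{SecCancel} we carry out the cancellation and prove Proposition \ref{Key}. Theorem \ref{Main} is deduced in \S\ref{SecProof}.

\begin{remark}
Several ingredients come from the theory of N\'eron models. The blow-up charts are the dilatations of \cite[\S3.2]{BLR}, and dilating the strata of a partition is a device used by Halle and Nicaise \cite{HN}. The matching of pieces of smallest discrepancy adapts the treatment of $\omega$-minimal components in \cite[\S4.3]{BLR}. The sums in \S\ref{SecCancel} have the shape of those that Loeser and Sebag \cite{LS} attach to weak N\'eron models, whose invariance they prove by motivic integration. Valuations take the place of arcs also in the integration theory of de Fernex and Lau \cite{dFL}. What is new here, to our knowledge, is that the matching of minimal pieces can be iterated, and that this alone proves the invariance (Lemma \ref{Cancel}).
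\end{remark}

\section{Discrepancies of minimal models}\label{SecDiscrepancy}

Throughout, $X$ and $Y$ are birational smooth projective varieties of dimension $n$. We identify their function fields and put $F=\C(X)(t)=\C(Y)(t)$.

\subsection{Charts and valuations}

A \textit{chart} is a smooth variety $M$, with an identification $\C(M)=F$, such that $t$ is regular on $M$ and the subscheme $M_0=\{t=0\}$ is nonempty, smooth and irreducible. Thus $\dim M_0=n$. A chart need not be affine; for example, $X\times\A^1$ and $Y\times\A^1$ are charts.

The order of vanishing along $M_0$ is a valuation $v_M\colon F^\times\to\Z$. Let $\V$ be the set of all valuations obtained from charts in this way. These are the divisorial valuations $v\colon F^\times\to\Z$ with $v(t)=1$.

A \textit{center} of $v\in\V$ on a chart $M$ is a point $\xi\in M$, not necessarily closed, such that the valuation ring $\O_v$ dominates $\O_{M,\xi}$. There is at most one, as $M$ is separated, and it lies in $M_0$, as $v(t)>0$. If $M$ is affine, a center exists exactly when $v\geq0$ on the coordinate ring. For a locally closed subset $W\subset M_0$, put
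$$ \V(M,W)=\{v\in\V : v\text{ has a center on $M$, lying in }W\}, $$
and write $\V(M)=\V(M,M_0)$. The valuative criterion of properness gives
\begin{equation}\label{Proper}
\V(X\times\A^1)=\V=\V(Y\times\A^1).
\end{equation}

Let $v=v_P\in\V$. A nonzero rational pluricanonical form $\omega$ of $F$ has an order $v(\omega)$ along $P_0$. This depends only on $v$, since the local ring of $P$ along $P_0$ is $\O_v$. If $v$ has center $\xi$ on a chart $M$, its \textit{discrepancy} over $M$ is
$$ a_M(v)=v(\omega_\xi),\qquad\text{where $\omega_\xi$ generates $K_M$ at $\xi$.} $$
For a divisor $D$ on $M$, let $v(D)$ be the value of $v$ on a local equation of $D$ at $\xi$. It is nonnegative if $D$ is effective. Writing a rational $m$-canonical form $\omega\neq0$ as a function times $\omega_\xi^{\otimes m}$, we get
\begin{equation}\label{Order}
v(\omega)=m\,a_M(v)+v(\dv_M\omega).
\end{equation}

\begin{lemma}\label{Minimum}
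Let $M$ be a chart and $v\in\V(M)$. Then $a_M(v)\geq0$, with equality if and only if $v=v_M$.
\end{lemma}

\begin{proof}
Write $v=v_P$, and let $\xi$ be its center on $M$. The birational map $P\dashrightarrow M$ is defined at the generic point $\eta$ of $P_0$ and sends $\eta$ to $\xi$. The order of its Jacobian determinant along $P_0$ is $a_M(v)$, so $a_M(v)\geq0$. If $a_M(v)=0$, the map is \'etale at $\eta$. The closure of $\xi$ then has dimension $n$, so it is $M_0$. Hence $\O_v$ dominates the valuation ring of $v_M$, and $v=v_M$. The converse is clear.
\end{proof}

\subsection{An application of nefness}

We write $a_X$ and $a_Y$ for the discrepancies over $X\times\A^1$ and $Y\times\A^1$. By \eqref{Proper}, both are defined on all of $\V$. The following inequality is a form of a well-known fact \cite{Kollar,Wang1}. We prove it by the standard device of adding a small ample divisor.

\begin{proposition}\label{Nef}
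If $K_X$ is nef, then $a_X(v)\geq a_Y(v)$ for all $v\in\V$.
\end{proposition}

\begin{proof}
The birational map gives a morphism $\varphi\colon Y^\circ\to X$ on an open set $Y^\circ\subset Y$ whose complement has codimension at least two. Choose an ample divisor $H$ on $X$, and let $H'$ be the divisor on $Y$ extending $\varphi^*H$.

Fix $v\in\V$ and an integer $s\geq1$. The divisor $sK_X+H$ is the sum of a nef and an ample divisor, so it is ample \cite[Corollary 1.4.10]{Lazarsfeld}. Choose $r\geq1$ such that $r(sK_X+H)$ is base point free. Then there is a rational $rs$-canonical form $\omega$ on $X$ for which
$$ D=\dv_X\omega+rH $$
is effective and does not contain the center of $v$, viewed as a point of $X=X\times\{0\}$. On $Y^\circ$ we have
$$ \dv_Y\omega+rH'=\varphi^*D+rsR, $$
where $R\geq0$ is the divisor of the Jacobian of $\varphi$. So $\dv_Y\omega+rH'$ is effective on $Y$.

Pull these divisors back to $X\times\A^1$ and $Y\times\A^1$, and apply \eqref{Order} on each of the two charts. This gives
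$$ rs\,a_X(v)-r\,v(H)=v\bigl(\omega\otimes(dt)^{\otimes rs}\bigr)\geq rs\,a_Y(v)-r\,v(H'). $$
Thus $a_X(v)-a_Y(v)\geq\bigl(v(H)-v(H')\bigr)/s$. Now let $s\to\infty$.
\end{proof}

\section{Dilatations}\label{SecDilatation}

The next lemma distributes the valuations centered in a proper closed subset of $M_0$ among finitely many new charts.

\begin{lemma}\label{Dilate}
Let $M$ be a chart and $W\subsetneq M_0$ a closed subset. There is a finite partition of $W$ into locally closed subvarieties $S$, and for each $S$ a chart $M^S$, with the following properties. Here $c=n-\dim S\geq1$.
\begin{enumerate}
\item $(M^S)_0\cong S\times\A^c$.
\item $\V(M^S)=\V(M,S)$.
\item $a_M(v)=c+a_{M^S}(v)$ for all $v\in\V(M^S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $W\neq\emptyset$. By noetherian induction, it suffices to construct $M^S$ for one nonempty irreducible open subset $S\subset W$.

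Take a smooth closed point of the reduced scheme $W$. It has an affine neighborhood $U=\Spec A$ in $M$, with an \'etale map $(t,x_1,\dots,x_n)\colon U\to\A^{n+1}$, such that $S=W\cap U$ is irreducible and has ideal $(t,x_1,\dots,x_c)$. Put
$$ M^S=\Spec A[y_1,\dots,y_c]/(x_1-ty_1,\dots,x_c-ty_c). $$
By base change, the map
$$ (t,y_1,\dots,y_c,x_{c+1},\dots,x_n)\colon M^S\longrightarrow\A^{n+1} $$
is \'etale. So $M^S$ is smooth and its open subset $\{t\neq0\}$ is dense. That subset is isomorphic to $U\setminus M_0$. Hence $M^S$ is a variety with function field $F$ and coordinate ring $A[x_1/t,\dots,x_c/t]$. Setting $t=0$ in the equations gives (1), and shows that $M^S$ is a chart.

A valuation $v\in\V$ has a center on $M^S$ if and only if $v\geq0$ on $A$ and $v(x_i)\geq v(t)=1$ for $i\leq c$. Since $v$ takes integer values, this says that $v$ has a center on $U$ at which $t,x_1,\dots,x_c$ vanish. This proves (2). Finally, (3) follows from
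$$ dt\wedge dx_1\wedge\dots\wedge dx_n
=t^c\,dt\wedge dy_1\wedge\dots\wedge dy_c\wedge dx_{c+1}\wedge\dots\wedge dx_n $$
and $v(t)=1$.
\end{proof}

\section{Cancellation of Hodge--Deligne polynomials}\label{SecCancel}

\subsection{Review of the Hodge--Deligne polynomial}

The mixed Hodge structure on cohomology with compact support attaches a polynomial $E(T)\in\Z[z,w]$ to every reduced separated scheme $T$ of finite type over $\C$ (\cite{Deligne}; see \cite[\S1]{DK}). It depends only on the isomorphism class of $T$. With $L=zw$, it has the following properties.
\begin{enumerate}
\item[(E1)] $E(T)=E(T')+E(T\setminus T')$ for $T'\subset T$ closed.
\item[(E2)] $E(T\times\A^c)=E(T)L^c$.
\item[(E3)] $E(T)$ has total degree at most $2\dim T$.
\item[(E4)] If $T$ is smooth and projective, then
$$ E(T)=\sum_{i,j}(-1)^{i+j}\dim_\C H^i(T,\Omega_T^j)\,z^jw^i. $$
\end{enumerate}

\subsection{The cancellation lemma}

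Call a chart $M$ \textit{admissible} if there is an integer $k(M)$, its \textit{level}, such that
$$ a_X(v)=k(M)+a_M(v)\quad\text{for all }v\in\V(M). $$
By Lemma \ref{Minimum}, the minimum of $a_X$ on $\V(M)$ is then $k(M)$, and it is attained at $v_M$ and nowhere else. For a finite collection $\cM$ of admissible charts, put
$$ \mu(\cM)=\sum_{M\in\cM}E(M_0)L^{-k(M)}\ \in\ \Z[z^{\pm1},w^{\pm1}]. $$

\begin{lemma}\label{Cancel}
Let $\cM$ and $\cN$ be finite collections of admissible charts such that
\begin{equation}\label{Same}
\bigsqcup_{M\in\cM}\V(M)=\bigsqcup_{N\in\cN}\V(N)
\end{equation}
as subsets of $\V$, both unions being disjoint. Then $\mu(\cM)=\mu(\cN)$.
\end{lemma}

\begin{proof}
We describe a move on the pair $(\cM,\cN)$ that preserves both \eqref{Same} and the difference $\Delta=\mu(\cM)-\mu(\cN)$. It applies unless both collections are empty.

Let $k$ be the smallest level occurring in either collection. By symmetry, assume it is the level of $M\in\cM$. By \eqref{Same}, $v_M\in\V(N)$ for some $N\in\cN$. Then
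$$ k=a_X(v_M)=k(N)+a_N(v_M), $$
where $k(N)\geq k$ and $a_N(v_M)\geq0$. So $k(N)=k$ and $a_N(v_M)=0$, and Lemma \ref{Minimum} gives $v_M=v_N$.

Thus the local rings of $M$ and $N$ at the generic points of $M_0$ and $N_0$ are the same subring of $F$. The birational map $M\dashrightarrow N$ therefore identifies open neighborhoods of these two points. Call this common open set $U$. It is a chart, and
$$ \V(M)=\V(U)\sqcup\V(M,M_0\setminus U_0),\qquad
\V(N)=\V(U)\sqcup\V(N,N_0\setminus U_0). $$

The move replaces $M$ in $\cM$ by the charts $M^S$ that Lemma \ref{Dilate} provides for $W=M_0\setminus U_0$. It replaces $N$ in $\cN$ in the same way, using $N_0\setminus U_0$. By part (2) of that lemma, both unions in \eqref{Same} remain disjoint, and each loses exactly $\V(U)$. By part (3), $M^S$ is admissible of level $k+c>k$. By part (1) and (E2), it contributes
$$ E(S\times\A^c)L^{-k-c}=E(S)L^{-k} $$
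to $\mu$. By (E1), the move therefore subtracts $E(U_0)L^{-k}$ from $\mu(\cM)$, and likewise from $\mu(\cN)$. So \eqref{Same} and $\Delta$ are preserved.

Each move removes two charts of the smallest level and adds finitely many charts, all of higher level. Hence, for any integer $d$, finitely many moves lead to a pair of collections, possibly empty, in which every level is at least $d$. All the fibers $M_0$ and $N_0$ have dimension $n$. So by (E3), every monomial of $\Delta$ has total degree at most $2n-2d$. Since $\Delta$ is a fixed Laurent polynomial and $d$ is arbitrary, $\Delta=0$.
\end{proof}

\subsection{Comparison of Hodge numbers}

\begin{proof}[Proof of Proposition \ref{Key}]
The hypothesis says that $a_X=a_Y$ on $\V$. So both $X\times\A^1$ and $Y\times\A^1$ are admissible of level $0$. By \eqref{Proper}, Lemma \ref{Cancel} applies to $\cM=\{X\times\A^1\}$ and $\cN=\{Y\times\A^1\}$. It gives $E(X)=E(Y)$, and the Hodge numbers agree by (E4).
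\end{proof}

\section{Proof of the main theorem}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{Main}]
Both $K_X$ and $K_Y$ are nef. Proposition \ref{Nef}, applied in both directions, gives $a_X=a_Y$ on $\V$. The theorem now follows from Proposition \ref{Key}.
\end{proof}

\begin{remark}
The argument also recovers the known statement for $K$-equivalent varieties. Suppose that a smooth projective variety $Z$ has birational morphisms to $X$ and $Y$ with $K_{Z/X}=K_{Z/Y}$. Then \eqref{Order} gives
$$ a_X(v)=a_{Z\times\A^1}(v)+v(K_{Z/X})=a_Y(v)\quad\text{for all }v\in\V, $$
so Proposition \ref{Key} applies.
\end{remark}

\end{document}
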